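\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\Area}{\operatorname{Area}}
\numberwithin{equation}{section}

\title{Conjugate Functions and the Filling Area of the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Li, and Zhong that a Riemannian isometric filling of the circle of length $2\pi$, orientable or not, has area at least $14\zeta(3)/\pi$. The proof pairs the distance from a boundary point with its conjugate function and averages over that point. Inserting a quadratic weight gives the bound $5.43$, and so also recovers their stronger bound for orientable fillings.
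\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/2\pi\Z$, with its arclength distance $d_{\T}$. A \emph{Riemannian isometric filling} of $\T$ is a compact connected Riemannian surface $M$ whose boundary is a single curve $\gamma:\T\to\partial M$, parametrized by arclength, with
\begin{equation}\label{eq:filling}
d_M(\gamma(s),\gamma(t))=d_{\T}(s,t)\qquad(s,t\in\T).
\end{equation}
Gromov \cite{Gro83} conjectured that no orientable filling has area less than $2\pi$, the area of the hemisphere. He deduced the case of disks from Pu's inequality \cite{Pu52}, and genus one was settled by Bangert, Croke, Ivanov, and Katz \cite{BCIK05}.

The purpose of this paper is to give a simpler proof of the following theorem of Chen, Li, and Zhong \cite[Theorem 1.1]{CLZ26}, which places no condition on the topology.

\begin{theorem}\label{thm:main}
If $M$ is a Riemannian isometric filling of $\T$, orientable or not, then
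\[
\Area(M)\geq\frac{14\zeta(3)}{\pi}\approx5.35677.
\]
\end{theorem}

For orientable $M$ they also prove $\Area(M)>5.40154$ \cite[Theorem 1.2]{CLZ26}. A weighted version of our argument gives this too, without orientability.

\begin{theorem}\label{thm:weighted}
If $M$ is a Riemannian isometric filling of $\T$, orientable or not, then $\Area(M)>5.43$.
\end{theorem}

To prove Theorem \ref{thm:main}, let $u_\theta$ be the distance from $\gamma(\theta)$, and let $v_\theta$ be its truncated conjugate function, or Hilbert transform, in the variable $\theta$. The map $(u_\theta,v_\theta):M\to\R^2$ sends $\partial M$ to the graph of an explicit function together with its mirror image. It therefore covers the region between them, whose area tends to $14\zeta(3)/\pi$ as the truncation is removed. Its Jacobian is at most $|\nabla v_\theta|$. Since conjugation does not increase $L^2$ norms, this has mean at most $1$ over $\theta$.

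The closest earlier work is \cite{CLZ26}. From it we take the use of the odd Fourier coefficients of $u_\theta$, their boundary values, Bessel's inequality, and degree modulo $2$. There the coefficients are mixed by a product of $N-1$ specially chosen rotations. The entries of this matrix are computed and estimated row by row, in order to show that $N$ different boundary curves are embedded. What is new here is the pair $(u_\theta,v_\theta)$. Its first coordinate is a distance function, so the shape of the boundary curve is evident and no mixing or embeddedness is needed. Likewise, the cubic perturbation and comass estimate of \cite[Section 4]{CLZ26} are replaced by the Cauchy--Schwarz inequality with a weight.

Covering a planar region by a pair of Lipschitz functions is the method of Besicovitch's inequality \cite{Bes52}. With two distance functions it gives $\Area(M)\geq\pi^2/2$, as in Ivanov and Katz \cite{IK04}. Ivanov's proof of the disk case \cite{Iva11} combines the Jacobians of many pairs of distance functions. Conjugate functions are a classical source of test functions, for example in the eigenvalue inequalities of Hersch, Payne, and Schiffer \cite{HPS75}.

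A second route to Theorem \ref{thm:main} was found by Z\"ust \cite{Zus26}. He attaches piecewise constant weights to the pairs formed from $n$ distance functions, subject to an inequality that must be verified on an $n$-dimensional polytope. For $n=4$ he obtains $11\pi^2/20\approx5.42828$, also for nonorientable fillings, and for $n=6$ a linear program gives more than $5.5$. Thus Theorem \ref{thm:weighted} slightly exceeds his first bound but is not the best bound known. His results also hold for metric fillings, which we do not treat. Our proof of Theorem \ref{thm:main} needs no weights, case distinctions, or numerical verification. Weighted planar projections, which we use only for Theorem \ref{thm:weighted}, appear in \cite{Zus26}.

Section \ref{sec:conjugate} defines $v_\theta$ and establishes the two properties that we need. Section \ref{sec:universal} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:weighted} is a supplement and proves Theorem \ref{thm:weighted}.

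\section{Distance Functions and Their Conjugates}\label{sec:conjugate}

Fix a filling $M$ and an integer $N\geq1$. Throughout the paper, \emph{$n$ runs over the positive odd integers}, and gradients are taken in $x\in M$. Define
\[
u_\theta(x)=d_M(x,\gamma(\theta)),\qquad
v_\theta(x)=\frac1\pi\sum_{n\leq N}\int_0^{2\pi}\sin n(\theta-\varphi)\,u_\varphi(x)\,d\varphi.
\]
The function $u_\theta(x)$ is $1$-Lipschitz in each of $x$ and $\theta$. Hence each $v_\theta$ is Lipschitz on $M$.

\begin{lemma}\label{lem:boundary}
For $|t|\leq\pi$, we have $u_\theta(\gamma(\theta+t))=|t|$ and
\[
v_\theta(\gamma(\theta+t))=g_N(t):=\frac4\pi\sum_{n\leq N}\frac{\sin nt}{n^2}.
\]
\end{lemma}

\begin{proof}
The first identity is \eqref{eq:filling}. For the second, substitute $\varphi=\theta+t+s$. Since $n$ is odd, the $n$-th integral becomes
\[
-\int_{-\pi}^{\pi}|s|\sin n(t+s)\,ds=-\sin nt\int_{-\pi}^{\pi}|s|\cos ns\,ds=\frac{4\sin nt}{n^2}.\qedhere
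\]
\end{proof}

\begin{proposition}\label{prop:gradient}
For almost every $x\in M$,
\[
\frac1{2\pi}\int_0^{2\pi}|\nabla v_\theta(x)|^2\,d\theta\leq1.
\]
\end{proposition}

\begin{proof}
Apply Rademacher's theorem to $(x,\varphi)\mapsto u_\varphi(x)$, and then Fubini's theorem. For almost every $x$, the gradient $\nabla u_\varphi(x)$ exists for almost every $\varphi$, and has length at most $1$. At such an $x$, dominated convergence gives, for all $\theta$,
\[
\nabla v_\theta(x)=\frac1\pi\sum_{n\leq N}\int_0^{2\pi}\sin n(\theta-\varphi)\,\nabla u_\varphi(x)\,d\varphi.
\]
The convolution on the right sends $\cos n\varphi$ to $\sin n\theta$ and $\sin n\varphi$ to $-\cos n\theta$ for odd $n\leq N$, and annihilates all other Fourier modes. So it does not increase $L^2$ norms. Apply this to the two components of $\nabla u_\varphi(x)$ in an orthonormal basis of $T_xM$.
\end{proof}

\section{The Area Bound for All Fillings}\label{sec:universal}

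We use the area formula \cite[Section 3.3]{EG15} in the following form. If $G=(G_1,G_2):M\to\R^2$ is Lipschitz and $w\geq0$ is continuous on $\R^2$, then
\begin{equation}\label{eq:area}
\int_{G(M)}w\leq\int_M w(G)\,|dG_1\wedge dG_2|\,dA\leq\int_M w(G)\,|\nabla G_1|\,|\nabla G_2|\,dA.
\end{equation}
In this section $w=1$. The only topology that we need is in the next lemma.

\begin{lemma}\label{lem:cover}
Suppose that $G:M\to\R^2$ is continuous and that, for some $\theta$, we have $G(\gamma(\theta+t))=(|t|,g_N(t))$ for $|t|\leq\pi$. Then $G(M)$ contains
\[
\Omega_N=\{(t,y):0<t<\pi,\ |y|<|g_N(t)|\}.
\]
\end{lemma}

\begin{proof}
Let $p\in\Omega_N$. Since $g_N$ is odd, the loop $G\circ\gamma$ meets the vertical line through $p$ exactly twice, crossing it once above $p$ and once below. Its winding number about $p$ is therefore $\pm1$. If $p\notin G(M)$, then $(G-p)/|G-p|$ is a map from $M$ to the unit circle with degree $\pm1$ on $\partial M$. But this degree must be even, because modulo $2$ the curve $\partial M$ is the boundary of the sum of all triangles in a triangulation of $M$.
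\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:boundary} and \ref{lem:cover}, the image of $(u_\theta,v_\theta)$ contains $\Omega_N$. Since $|\nabla u_\theta|\leq1$, inequality \eqref{eq:area} gives, for every $\theta$,
\[
\int_M|\nabla v_\theta|\,dA\geq|\Omega_N|\geq2\int_0^\pi g_N(t)\,dt=\frac{16}\pi\sum_{n\leq N}\frac1{n^3}.
\]
Average over $\theta$. By Proposition \ref{prop:gradient} and the Cauchy--Schwarz inequality, the mean of $|\nabla v_\theta(x)|$ is at most $1$ for almost every $x$. Hence
\[
\Area(M)\geq\frac{16}\pi\sum_{n\leq N}\frac1{n^3}.
\]
As $N\to\infty$, the right side tends to $\frac{16}\pi\cdot\frac78\zeta(3)=14\zeta(3)/\pi$.
\end{proof}

\section{The Weighted Bound}\label{sec:weighted}

We now run the same argument with a nonconstant weight. Set
\[
C_0=\frac{14\zeta(3)}\pi,\qquad m=\frac{512}{15\pi^3},\qquad q=\frac{49}{32}.
\]
Theorem \ref{thm:weighted} is a consequence of the following estimate.

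\begin{theorem}\label{thm:formula}
If $M$ is a Riemannian isometric filling of $\T$, then
\[
\Area(M)^2\geq C_0^2+\frac{m^2}q.
\]
\end{theorem}

Identify $\R^2$ with $\C$. For $\lambda>0$, we use the weight
\[
w(\xi)=1+\lambda\operatorname{Re}\xi^2.
\]
It raises the weighted area of the covered region to first order in $\lambda$. Because it is harmonic, its cost in the Cauchy--Schwarz inequality is only of second order.

\subsection{The weighted inequality}

Let $a_\theta=\frac12(u_\theta-u_{\theta+\pi})$, as in \cite{CLZ26}, and put
\[
z_n(x)=\frac1\pi\int_0^{2\pi}u_\varphi(x)e^{-in\varphi}\,d\varphi,\qquad
f_\theta(x)=\sum_nz_n(x)e^{in\theta}.
\]
Integration by parts shows that $inz_n=\frac1\pi\int_0^{2\pi}\partial_\varphi u_\varphi\,e^{-in\varphi}\,d\varphi$. Since $\partial_\varphi u_\varphi$ is real and bounded by $1$, we obtain
\begin{equation}\label{eq:coefficients}
\sum_nn^2|z_n|^2\leq2,\qquad
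|z_1|\leq\frac1\pi\int_0^{2\pi}|\cos\varphi|\,d\varphi=\frac4\pi.
\end{equation}
The first bound is Bessel's inequality, and the second follows by rotating the integral to make it real. In particular, the series for $f_\theta(x)$ converges absolutely and uniformly in $(x,\theta)$. Its real part is $a_\theta$, and the imaginary part of its sum over $n\leq N$ is $v_\theta$. Thus $a_\theta+iv_\theta\to f_\theta$ uniformly as $N\to\infty$. Write $g=\lim_{N\to\infty}g_N$, which is also a uniform limit.

\begin{proposition}\label{prop:weighted}
We have
\[
I:=\int_0^\pi\!\int_{-g(t)}^{g(t)}w\Bigl(t-\frac\pi2+iy\Bigr)\,dy\,dt
\leq\Area(M)\,\sup_{x\in M}\left(\frac1{2\pi}\int_0^{2\pi}w(f_\theta(x))^2\,d\theta\right)^{1/2}.
\]
\end{proposition}

\begin{proof}
The function $a_\theta$ is $1$-Lipschitz on $M$, and $a_\theta(\gamma(\theta+t))=|t|-\pi/2$ for $|t|\leq\pi$. By Lemma \ref{lem:cover}, the image of $(a_\theta+\pi/2,v_\theta)$ contains $\Omega_N$. So \eqref{eq:area}, applied with the weight $|w|$, gives
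\[
\int_0^\pi\!\int_{-g_N(t)}^{g_N(t)}w\Bigl(t-\frac\pi2+iy\Bigr)\,dy\,dt
\leq\int_M|w(a_\theta+iv_\theta)|\,|\nabla v_\theta|\,dA.
\]
Average over $\theta$, apply the Cauchy--Schwarz inequality in $\theta$ together with Proposition \ref{prop:gradient}, and then let $N\to\infty$.
\end{proof}

\subsection{Estimates for the two sides}

\begin{lemma}\label{lem:gain}
We have $I\geq C_0+m\lambda$.
\end{lemma}

\begin{proof}
For $0\leq t\leq\pi$, the cosine series of $\pi/2-t$ gives
\[
P(t):=\frac\pi2-t+ig(t)=\frac4\pi\sum_n\frac{e^{int}}{n^2}.
\]
Integrating in $y$, we find
\[
I=2\int_0^\pi g\,dt+\frac{2\lambda}3\int_0^\pi\left(3\Bigl(\frac\pi2-t\Bigr)^2g-g^3\right)dt
=C_0+\frac{2\lambda}3\int_0^\pi\operatorname{Im}P^3\,dt.
\]
Now $P^3=(4/\pi)^3\bigl(e^{3it}+\frac13e^{5it}+\cdots\bigr)$ is an absolutely convergent series with positive odd frequencies and nonnegative coefficients. Since $\int_0^\pi\sin nt\,dt=2/n>0$, we may discard all but its first two terms:
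\[
\frac23\int_0^\pi\operatorname{Im}P^3\,dt\geq\frac23\cdot\frac{64}{\pi^3}\left(\frac23+\frac2{15}\right)=m.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cost}
For every $x\in M$,
\[
\frac1{2\pi}\int_0^{2\pi}w(f_\theta(x))^2\,d\theta\leq1+q\lambda^2.
\]
\end{lemma}

\begin{proof}
Write $f_\theta^2=\sum_kc_ke^{ik\theta}$. Only even $k\geq2$ occur, so by Parseval's identity the left side equals $1+\frac12\lambda^2\sum_k|c_k|^2$. The coefficient $c_k$ is the sum of the $k/2$ products $z_jz_l$ with $j,l$ positive and odd and $j+l=k$. Each such pair satisfies $jl\geq k-1\geq k/2$. The Cauchy--Schwarz inequality therefore gives
\[
\sum_k|c_k|^2\leq\sum_{j,l}jl\,|z_j|^2|z_l|^2=\Bigl(\sum_nn|z_n|^2\Bigr)^2.
\]
Finally, $n\leq n^2/3$ for $n\geq3$, so \eqref{eq:coefficients} yields
\[
\sum_nn|z_n|^2\leq\frac23|z_1|^2+\frac13\sum_nn^2|z_n|^2\leq\frac{32}{3\pi^2}+\frac23<\frac74.
\]
Since $q=\frac12(7/4)^2$, the lemma follows.
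\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:formula} and \ref{thm:weighted}]
By Proposition \ref{prop:weighted} and Lemmas \ref{lem:gain} and \ref{lem:cost},
\[
\Area(M)\geq\frac{C_0+m\lambda}{\sqrt{1+q\lambda^2}}.
\]
The choice $\lambda=m/(qC_0)$ proves Theorem \ref{thm:formula}. Since $C_0>5.3567$ and $m>1.1008$,
\[
\Area(M)^2>28.6942+0.7913=29.4855>29.4849=5.43^2.\qedhere
\]
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:weighted} works for every continuous real weight $w$. We chose a quadratic one because both sides can then be estimated by hand. We have not determined the best bound that the proposition can give.
\end{remark}

\end{document}
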